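\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\epsilon}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the alternating moment condition for bi-freeness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlesworth proved that a family of pairs of faces is bi-free exactly when every product which is centred on each of its maximal monochromatic $\chi$-intervals has expectation zero.
This note gives a short proof from the definition.
We observe that a bi-free moment is an ordinary free moment of auxiliary variables written in another order, and that in this order Charlesworth's condition is the definition of freeness.
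The argument also covers conditional bi-freeness, and it removes the Banach algebra hypothesis from the amalgamated version of the theorem.
\end{abstract}

\maketitle

\section{Introduction.}
Voiculescu \cite{V} defined bi-free independence by means of a model: pairs of faces are bi-free when they are distributed like left and right operators on a free product of vector spaces.
Mastnak and Nica \cite{MN} proposed cumulants for this theory, and Charlesworth, Nelson, and Skoufranis \cite{CNS1} proved that the vanishing of the mixed ones characterises bi-freeness.
Charlesworth \cite[Theorem 7]{C} then found the counterpart of the usual definition of freeness by alternating centred moments, a property he named \emph{vaccine}.
Liu and Zheng \cite{LZ} have recently extended his criterion to bi-$\varepsilon$-independence.

The substantial half of Charlesworth's theorem is that bi-freeness implies vaccine, and \cite{C} offers three routes to it.
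The first starts from the cumulant theorem of \cite{CNS1} and groups bi-non-crossing partitions according to a suitably chosen isolated interval.
The second is an induction on the free product space.
It carries a strengthened hypothesis in which the two outermost intervals need not be centred, and it splits into cases according to whether the next operator continues an interval or opens a new one.
The third, sketched there and credited to Zhong, uses commutation relations which hold when the intervening intervals are centred.
All three must keep track of the intervals, whose letters are interleaved in the product.

Here we remove the interleaving first, by an identity which involves neither intervals nor any hypothesis on the product.
The idea is that in computing $\varphi(z_1\cdots z_n)$ each letter acts once, and the letters act in a known order.
We may therefore record them as formal variables in any order we like, since sorting the indices recovers the true one.
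If left letters are recorded on the left and right letters on the right, the two actions become left and right multiplication on a polynomial algebra, and the intervals become consecutive factors of a single monomial.
The proof needs no partitions, diagrams, cumulants, or commutation relations.

Several ingredients are borrowed.
The order obtained by inserting letters at either end of a word is the double-ended queue order of \cite{MN}.
Free products of linear maps come from \cite[1.10--1.13]{V}, and the computation in Lemma~\ref{lem:sort} is a variant of \cite[Lemma 1.13]{V}; the new point is the sorting map, which intertwines only on a subalgebra, but on one large enough for the given product.
For left faces which commute with right faces, a link between bi-freeness and freeness appears in \cite[Section 10]{CNS2}.
Our converse follows the plan of \cite[Lemma 6]{C}, except that we centre a product by subtraction rather than by extracting a root of a polynomial.
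That change is what permits amalgamation over an arbitrary algebra.

Two sections follow.
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:vaccine} proves the theorem and then its conditional and amalgamated versions.

\section{Preliminaries.}
\label{sec:prelim}
Throughout, $\A$ is a unital complex algebra and $\varphi : \A \to \C$ is a unital linear functional; no positivity is needed.
We fix a family $(\A_\ell^{(\iota)}, \A_r^{(\iota)})_{\iota\in\I}$ of \emph{pairs of faces}, that is, of pairs of unital subalgebras of $\A$, and refer to the indices $\iota$ as colours.
A \emph{word} is a tuple $(z_1, \ldots, z_n)$ together with sides $\chi(k) \in \set{\ell, r}$ and colours $\e(k) \in \I$ such that $z_k \in \A_{\chi(k)}^{(\e(k))}$.
The \emph{$\chi$-order} on $\set{1, \ldots, n}$ lists the left indices increasingly and then the right indices decreasingly.
Cutting this list at each change of colour gives the maximal monochromatic $\chi$-intervals $J_1, \ldots, J_m$, which we call the \emph{runs} of the word.

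We recall the definition of bi-freeness from \cite[1.8, 1.9, 2.6]{V}.
The free product of vector spaces $\X_\iota = \C\xi \oplus \mathring\X_\iota$ is
$$\X = \C\xi \oplus \mathring\X, \qquad \mathring\X = \bigoplus_{m\geq1}\ \bigoplus_{\iota_1 \neq \iota_2 \neq \cdots \neq \iota_m} \mathring\X_{\iota_1}\otimes\cdots\otimes\mathring\X_{\iota_m}.$$
We regard each $\X_\iota$ as a subspace of $\X$, and agree that $\xi\otimes\eta = \eta = \eta\otimes\xi$.
An operator $T \in \mathcal{L}(\X_\iota)$ acts on $\X$ from the left and from the right by
$$\lambda_\iota(T)(v\otimes\eta) = Tv\otimes\eta, \qquad \rho_\iota(T)(\eta\otimes v) = \eta\otimes Tv.$$
Here $v \in \X_\iota$, and $\eta$ is either $\xi$ or an elementary tensor whose first (respectively, last) colour is not $\iota$.

A \emph{model} for the family consists of such spaces and of unital homomorphisms from $\A_\ell^{(\iota)}$ and from $\A_r^{(\iota)}$ to $\mathcal{L}(\X_\iota)$.
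Given a model and a word, let $T_k \in \mathcal{L}(\X_{\e(k)})$ be the image of $z_k$, and let $Z_k$ be $\lambda_{\e(k)}(T_k)$ or $\rho_{\e(k)}(T_k)$ according as $\chi(k)$ is $\ell$ or $r$.
Write $\mu(z_1, \ldots, z_n)$ for the coefficient of $\xi$ in $Z_1\cdots Z_n\xi$.
The family is \emph{bi-free} if it has a model in which $\mu(z_1, \ldots, z_n) = \varphi(z_1\cdots z_n)$ for every word.
For a set $J$ of indices, $z_J$ and $Z_J$ denote products over $J$ in increasing order.
If $J$ is monochromatic we define $T_J$ likewise, and then $Z_J\xi = T_J\xi$.

Finally, we use the usual normal form in a free product of algebras \cite[Lecture 6]{NS}, but only for polynomials.
Let $P = \C\langle x_1, \ldots, x_n\rangle$ and $P_\iota = \C\langle x_k : \e(k) = \iota\rangle$, and choose subspaces $\mathring P_\iota$ with $P_\iota = \C1\oplus\mathring P_\iota$.
Then multiplication gives an identification
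\begin{equation}
\label{eq:normal}
P = \C1 \oplus \bigoplus_{m\geq1}\ \bigoplus_{\iota_1 \neq \iota_2 \neq \cdots \neq \iota_m} \mathring P_{\iota_1}\otimes\cdots\otimes\mathring P_{\iota_m}.
\end{equation}
Indeed, $\mathring P_\iota$ has a basis of elements $q - c_q$, with $q$ ranging over the non-constant monomials of $P_\iota$ and $c_q \in \C$.
Every monomial of $P$ is uniquely a product $q_1\cdots q_m$ of such monomials with neighbouring colours distinct, and it differs from $(q_1 - c_{q_1})\cdots(q_m - c_{q_m})$ by terms of lower degree, so the latter products also form a basis.
We call $p_1\cdots p_m$ a \emph{reduced product} if $p_j \in \mathring P_{\iota_j}$ and neighbouring colours are distinct; the empty product $1$ is allowed.

\section{Vaccine: a reduction to freeness.}
\label{sec:vaccine}
\begin{defn}[{\cite[Definition 3]{C}}]
Call a word of length $n \geq 1$ \emph{centred} if $\varphi(z_J) = 0$ for each of its runs $J$.
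The family has \emph{vaccine} if $\varphi(z_1\cdots z_n) = 0$ for every centred word.
\end{defn}

\begin{exam}
Take $n = 6$, with left indices $2$ and $5$, one colour on $\set{1,2,3}$, and another on $\set{4,5,6}$.
The $\chi$-order is $2,5,6,4,3,1$, so the word is centred when $\varphi(z_2) = \varphi(z_4z_5z_6) = \varphi(z_1z_3) = 0$.
The run $\set{1,3}$ is interrupted in $z_1\cdots z_6$.
The proof below trades this product for $(x_2)(x_5x_6x_4)(x_3x_1)$, an alternating product of three centred elements.
\end{exam}

\subsection{Proof of the equivalence.}
Fix any model and any word.
Define linear maps $\Phi_\iota : P_\iota \to \X_\iota$ by sorting and substituting: $\Phi_\iota(1) = \xi$ and
$$\Phi_\iota(x_{i_1}\cdots x_{i_d}) = T_{j_1}\cdots T_{j_d}\xi, \qquad\text{where } j_1 \leq \cdots \leq j_d \text{ is the list } i_1, \ldots, i_d \text{ sorted.}$$
Take $\mathring P_\iota = \Phi_\iota^{-1}(\mathring\X_\iota)$, which is a complement of $\C1$ in $P_\iota$.
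By \eqref{eq:normal} there is a linear map $\Phi : P \to \X$ with $\Phi(1) = \xi$ and
$$\Phi(p_1\cdots p_m) = \Phi_{\iota_1}(p_1)\otimes\cdots\otimes\Phi_{\iota_m}(p_m) \qquad\text{for all reduced products.}$$
Write $x_J^\chi$ for the product of the variables $x_k$, $k \in J$, in $\chi$-order.

\begin{lem}
\label{lem:sort}
For every $J \subseteq \set{1, \ldots, n}$ we have $Z_J\xi = \Phi(x_J^\chi)$.
\end{lem}

\begin{proof}
Let $P^{>k} = \C\langle x_{k+1}, \ldots, x_n\rangle$.
The monomial $x_J^\chi$ is built from $1$ by taking the indices $k \in J$ in decreasing order and attaching $x_k$ on the side $\chi(k)$.
It therefore suffices to show that for $w \in P^{>k}$,
$$Z_k\Phi(w) = \begin{cases} \Phi(x_kw) & \text{if } \chi(k) = \ell,\\ \Phi(wx_k) & \text{if } \chi(k) = r.\end{cases}$$
Put $\iota = \e(k)$.
Sorting places $k$ ahead of all larger indices, so
\begin{equation}
\label{eq:sort}
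\Phi_\iota(x_kp) = T_k\Phi_\iota(p) = \Phi_\iota(px_k) \qquad\text{for } p \in P_\iota\cap P^{>k}.
\end{equation}
Suppose $\chi(k) = \ell$.
By \eqref{eq:normal} applied to $P^{>k}$, we may assume that $w = pu$, where $p \in P_\iota\cap P^{>k}$ and $u$ is a reduced product not beginning with the colour $\iota$.
We have $\Phi(qu) = \Phi_\iota(q)\otimes\Phi(u)$ for all $q \in P_\iota$, since this holds for $q = 1$ and for $q \in \mathring P_\iota$.
Hence
$$Z_k\Phi(pu) = T_k\Phi_\iota(p)\otimes\Phi(u) = \Phi_\iota(x_kp)\otimes\Phi(u) = \Phi(x_kpu).$$
The case $\chi(k) = r$ is the mirror image, with $w = up$ and the second equality in \eqref{eq:sort}.
\end{proof}

\begin{lem}
\label{lem:forward}
In any model, if a word of length $n \geq 1$ satisfies $T_J\xi \in \mathring\X$ for each run $J$, then $\mu(z_1, \ldots, z_n) = 0$.
In particular, a bi-free family has vaccine.
\end{lem}

\begin{proof}
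For a run $J$ of colour $\iota$ we have $\Phi_\iota(x_J^\chi) = T_J\xi \in \mathring\X_\iota$.
Thus $x_{J_1}^\chi\cdots x_{J_m}^\chi$ is a reduced product, and Lemma~\ref{lem:sort} gives
\begin{equation}
\label{eq:tensor}
Z_1\cdots Z_n\xi = \Phi(x_{J_1}^\chi\cdots x_{J_m}^\chi) = T_{J_1}\xi\otimes\cdots\otimes T_{J_m}\xi \in \mathring\X.
\end{equation}
In a model witnessing bi-freeness the coefficient of $\xi$ in $T_J\xi$ is $\varphi(z_J)$, so this applies to every centred word.
\end{proof}

\begin{lem}
\label{lem:converse}
A family with vaccine is bi-free.
\end{lem}

\begin{proof}
Take the model in which each $\X_\iota$ is a copy of $\A = \C1\oplus\ker\varphi$, with both faces acting by left multiplication.
Here $T_J\xi = z_J$ for each run $J$, so by vaccine and Lemma~\ref{lem:forward} the multilinear expression
$$D(z_1, \ldots, z_n) = \varphi(z_1\cdots z_n) - \mu(z_1, \ldots, z_n)$$
vanishes on centred words.
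It also vanishes on the empty word.
Assume that it vanishes on all words of length $n-1$.
Then its value on a word of length $n$ is unchanged when scalars are added to the letters, so it is enough to centre the word by such additions.

If $\varphi(w) = 1$, then $\varphi((z_k + c)w) = \varphi(z_kw) + c$ can be given any value by the choice of $c \in \C$.
So build up the product over a run from right to left, starting with $w = 1$, and shift each letter in turn to keep the expectation equal to $1$, except at the last step, where we make it $0$.
Doing this on each run centres the word.
By induction $D = 0$, and the family is bi-free.
\end{proof}

Together, Lemmas~\ref{lem:forward} and~\ref{lem:converse} prove Charlesworth's theorem.

\begin{thm}
\label{thm:main}
A family of pairs of faces in $(\A, \varphi)$ is bi-free if and only if it has vaccine.
\end{thm}

\begin{rem}
Formula \eqref{eq:tensor} is the conclusion of \cite[Proposition 8]{C}.
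Lemma~\ref{lem:sort} says more, because it applies to words which are not centred.
In a model witnessing bi-freeness, let $\psi(p)$ be the coefficient of $\xi$ in $\Phi(p)$.
The algebras $P_\iota$ are free in $(P, \psi)$ by construction, and $\varphi(z_J) = \psi(x_J^\chi)$ for every $J$.
This is the sense in which bi-free moments are free moments.
The bi-free cumulants obey the free moment-cumulant recursion with crossings judged in $\chi$-order, so $\kappa_\chi(z_1, \ldots, z_n)$ is the free cumulant of $x_1, \ldots, x_n$ listed in $\chi$-order.
Since mixed free cumulants of free algebras vanish \cite[Lecture 11]{NS}, so do mixed bi-free cumulants of bi-free pairs.
The result of \cite{CNS1} on which the first proof in \cite{C} rests is thus a by-product of Lemma~\ref{lem:sort}.
\end{rem}

The remaining two subsections carry the argument over to the other settings treated in \cite{C}.
Neither is needed for Theorem~\ref{thm:main}.

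\subsection{The conditional case.}
Let $\theta$ be a second unital linear functional on $\A$.
Equip the spaces of a model with linear functionals $\theta_\iota : \X_\iota \to \C$ such that $\theta_\iota(\xi) = 1$, and define $\Theta : \X \to \C$ by $\Theta(\xi) = 1$ and $\Theta(v_1\otimes\cdots\otimes v_m) = \prod_j \theta_{\iota_j}(v_j)$ for $v_j \in \mathring\X_{\iota_j}$.
Following Gu and Skoufranis \cite[Definition 3.4]{GS}, the family is \emph{conditionally bi-free} if some such model witnesses bi-freeness for $\varphi$ and also satisfies $\theta(z_1\cdots z_n) = \Theta(Z_1\cdots Z_n\xi)$ for every word.
Centred words are still defined using $\varphi$.

\begin{thm}[{\cite[Theorem 9]{C}}]
The family is conditionally bi-free if and only if every centred word satisfies
$$\varphi(z_1\cdots z_n) = 0 \qquad\text{and}\qquad \theta(z_1\cdots z_n) = \theta(z_{J_1})\cdots\theta(z_{J_m}).$$
\end{thm}

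\begin{proof}
For necessity, use Lemma~\ref{lem:forward} and apply $\Theta$ to \eqref{eq:tensor}.
For sufficiency, take the model of Lemma~\ref{lem:converse}, which witnesses bi-freeness for $\varphi$, and put $\theta_\iota = \theta$.
By \eqref{eq:tensor}, the difference $\theta(z_1\cdots z_n) - \Theta(Z_1\cdots Z_n\xi)$ vanishes on centred words.
The induction of Lemma~\ref{lem:converse}, with this difference in place of $D$, shows that it vanishes on all words.
\end{proof}

\subsection{The amalgamated case.}
We use the setting of \cite[Section 3]{CNS2}.
Let $\B$ be a unital algebra.
In a $\B$-$\B$-non-commutative probability space, $\A$ contains commuting unital copies $\set{L_b}$ of $\B$ and $\set{R_b}$ of $\B^{\mathrm{op}}$, and $\varphi$ is replaced by a unital linear map $E : \A \to \B$ with
$$E(L_bR_{b'}a) = bE(a)b' \qquad\text{and}\qquad E(aL_b) = E(aR_b).$$
A left $\B$-face contains every $L_b$ and commutes with every $R_b$, and a right $\B$-face does the reverse.
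In a model, each $\X_\iota = \B\oplus\mathring\X_\iota$ is a direct sum of $\B$-bimodules, $\xi = 1_\B$, and tensor products are taken over $\B$.
Left faces act by right module maps and right faces by left module maps, with $L_b$ and $R_b$ acting through the bimodule structure.
Now $\mu(z_1, \ldots, z_n)$ is the $\B$-component of $Z_1\cdots Z_n\xi$, and bi-freeness over $\B$ and vaccine are defined as before with $E$ in place of $\varphi$.

The next theorem is proved in \cite[Theorem 11]{C} for Banach algebras $\B$, with the remark that an invertibility condition on monic polynomials over $\B$ would suffice.
No such hypothesis is required.

\begin{thm}
Let $\B$ be any unital algebra.
A family of pairs of $\B$-faces is bi-free over $\B$ if and only if it has vaccine.
\end{thm}

\begin{proof}
For the forward direction, only the sorting maps need a new definition.
Give $P$, $P_\iota$, and $P^{>k}$ coefficients in $\B$, not commuting with the variables.
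Define $\Phi_\iota$ on monomials $b_0x_{i_1}b_1\cdots x_{i_d}b_d$ by recursion on $d$.
Put $\Phi_\iota(b) = b$, and for $\e(k) = \iota$ and a monomial $p \in P_\iota\cap P^{>k}$ put
$$\Phi_\iota(bx_kp) = b\,\big(T_k\Phi_\iota(p)\big) \ \text{ if } \chi(k) = \ell, \qquad \Phi_\iota(px_kb) = \big(T_k\Phi_\iota(p)\big)\,b \ \text{ if } \chi(k) = r.$$
Send all other monomials to $0$.
At most one rule applies to a given index sequence, since $k$ must be its least entry, and the result is multilinear in $b_0, \ldots, b_d$.
So $\Phi_\iota$ is well defined.
By induction on $d$ it is a bimodule map, because $T_k$ commutes with the action of $\B$ on the side opposite to $\chi(k)$.

Thus $P_\iota = \B\oplus\mathring P_\iota$ as bimodules, where $\mathring P_\iota = \Phi_\iota^{-1}(\mathring\X_\iota)$.
The normal form \eqref{eq:normal} holds over $\B$ for the same reason as before: it is clear for the complements consisting of polynomials without constant term, and passing to the $\mathring P_\iota$ changes products only by terms of lower degree.
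We obtain a bimodule map $\Phi : P \to \X$.
The proofs of Lemmas~\ref{lem:sort} and~\ref{lem:forward} use only the half of \eqref{eq:sort} on the side $\chi(k)$, and its consequence $\Phi_\iota(x_J^\chi) = T_J\xi$.
That half holds by construction, so both proofs apply, with $q \in \B$ in place of $q = 1$.

For the converse, let $N \subseteq \ker E$ be the left ideal spanned by the elements $aL_b - aR_b$.
Let each $\X_\iota$ be a copy of $\A/N$, with $b[a]b' = [L_bR_{b'}a]$ and with both faces acting by left multiplication; this is the representation of \cite[Section 3.2]{CNS2}.
The bimodule map induced by $E$ is split by the bimodule map $b \mapsto [L_b]$, so $\X_\iota = \B\oplus(\ker E)/N$.
Since $T_J\xi = [z_J]$ for each run, $D(z_1, \ldots, z_n) = E(z_1\cdots z_n) - \mu(z_1, \ldots, z_n)$ vanishes on centred words.

Assume that $D$ vanishes in length $n-1$, and consider a word of length $n$ with a left letter equal to $L_b$.
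In the model this letter acts as left multiplication by $b$, whatever its colour, and both there and in $\A$ it commutes with all right letters.
Move it leftwards until it either merges with a left letter or reaches the front, where it comes out of $D$ as a factor $b$.
Either way $D = 0$, and the same holds for a right letter equal to $R_b$.
Hence in length $n$ we may add elements $L_b$ to left letters and $R_b$ to right letters without changing $D$.
Finally, if $E(w) = 1$ then
$$E((z_k + L_b)w) = E(z_kw) + b = E((z_k + R_b)w),$$
so the procedure of Lemma~\ref{lem:converse} centres any word by such additions.
By induction $D = 0$.
\end{proof}

\end{document}
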